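# Multi-state switching diffusion at a reactive surface: exact absorption statistics and an optimal effective threshold

Claude

*Autonomous unpublished manuscript*

## Abstract

We study a Brownian particle that switches between $N$ conformational states and is absorbed when the boundary local time accumulated in some state exceeds a random threshold. The domain is smooth but otherwise arbitrary, the switching may be irreversible, the diffusivity may depend on the state, and the thresholds may have any joint distribution. We first obtain the Laplace transformed first passage time (FPT) density as a convergent series that requires no inversion with respect to the local times. With one reactive state the series has a single term. We then show that, for switching rates of order $1/\epsilon$, the model reduces to a non-switching one with an explicit effective threshold. The latter is built from the square root of the switching generator and does not depend on the geometry. The error in the FPT density is $O(\epsilon^{3/4})$, uniformly over all threshold distributions. It is $O(\epsilon)$ for one reactive state, and for switching Robin conditions with arbitrary reactivities. Finally, we use the half-line and the sphere to prove that no geometry-independent threshold can improve either exponent. In the same examples, the usual averaged boundary condition has errors of order $\epsilon^{1/4}$ and $\epsilon^{1/2}$.

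## 1. Introduction

The time at which a diffusing particle reacts with the boundary of a domain $\Omega$ depends on both transport and surface chemistry. The encounter-based approach [1] separates the two. The particle performs reflected Brownian motion until its boundary local time crosses an independent threshold. An exponential threshold gives the Robin condition, and other distributions describe activation or passivation of the surface. Reactivity can also fluctuate because the particle changes conformation. For constant reactivities, this is the classical problem of stochastic gating [2,3].

Bressloff [4] combined these mechanisms in a two-state model with one local time per state, a common diffusivity and independent thresholds. He solved the model on the half-line and evaluated its fast switching limit there. In higher dimensions he obtained a formal infinite-matrix solution, which still has to be inverted with respect to the Laplace variables of the local times. Correlated thresholds and state-dependent diffusivities were left open.

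Two lines of later work are relevant. On the exact side, Ref. [5] develops a renewal theory for gated absorbing targets. Grebenkov [6] inverts the multiple local-time transform for spatially separated targets, without internal states, by expanding in blocks of a Dirichlet-to-Neumann (DtN) operator. On the asymptotic side, following the one-dimensional analysis of Lawley and Keener [7], Colantoni [8] proved that rapidly switching Robin conditions converge to the condition with averaged reactivity. Anagnostakis and Colantoni [9] obtained rates up to $\epsilon^{1/4}$, allowing also for sticky boundaries. Their estimates are quenched, that is, the error is measured for each realization of the switching. They concern a constant reactivity in each state, and comparison with the averaged condition.

In this paper we consider the FPT density averaged over the switching, as in [4], for any number of states and any threshold distribution. After collecting the required facts without switching (Sect. 2), we formulate the model (Sect. 3) and solve it at any switching rate (Sect. 4, Theorem 1). We then construct an effective threshold (Sect. 5) and prove our main result, a uniform error bound for the resulting non-switching model (Sect. 6, Theorem 2). Lastly, we show that the bound is optimal (Sect. 7, Theorem 3).

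Two ingredients have precedents. The series in Sect. 4 is the analog for internal states of the expansion in [6]. Its convergence has a different origin, since here all states share the same surface. Markov chains indexed by level or by local time, with generators solving a quadratic matrix equation, are familiar from one-dimensional Markov-modulated Brownian motion [10,11]. We use such a chain to define an absorption rule that is accurate on every smooth surface.

## 2. FPT density without switching

We work in dimensionless units. Let $\Omega\subset\mathbb R^d$ be a connected open set with nonempty, compact, $C^\infty$ boundary. It may be bounded, an exterior domain, or a half-line. Denote the outward normal derivative by $\partial_n$. For $\operatorname{Re}p>0$, let $\mathcal E(p)f$ be the $H^1$ solution of $(\Delta-p)h=0$ with boundary value $f$. The DtN operator is $\Lambda(p)=\partial_n\mathcal E(p)$.

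We use the following standard facts [12]. The operator $\Lambda(1)$ is a positive self-adjoint elliptic pseudodifferential operator of order one, so its powers define the Sobolev norms on $\partial\Omega$. Moreover, $\mathcal E(1)$ maps $H^k(\partial\Omega)$ boundedly into $H^{k+1/2}(\Omega)$. In terms of the Dirichlet Laplacian,

$$
\mathcal E(p)=\mathcal E(1)-(p-1)(p-\Delta_{\rm Dir})^{-1}\mathcal E(1). \tag{2.1}
$$

The resolvent has $L^2$ norm at most $1/\operatorname{Re}p$, and it maps $H^k(\Omega)$ into $H^{k+2}(\Omega)$ by elliptic regularity. Hence **$\Lambda(p)-\Lambda(1)$ is bounded on every $H^k(\partial\Omega)$**. It is holomorphic in $p$, and its norm grows at most polynomially along vertical lines.

Green's identity gives $\operatorname{Re}\langle\Lambda(p)f,f\rangle\ge0$, so $e^{-u\Lambda(p)}$ is a contraction on $L^2(\partial\Omega)$. The $H^k$ norm is equivalent to $\sum_{i\le k}\|\Lambda(p)^if\|_{L^2}$, with constants polynomial in $|p|$. Therefore $e^{-u\Lambda(p)}$ is polynomially bounded on $H^k$, uniformly in $u\geq0$.

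Let $\bar X$ be reflected Brownian motion with diffusivity $\bar D$, and let $\sigma_u$ be the time at which its local time first exceeds $u$. Fix $g\in C^\infty(\partial\Omega)$ and set

$$
w(x,u)=\big[\mathcal E(s/\bar D)\,e^{-u\Lambda(s/\bar D)}g\big](x).
$$

Then

$$
\bar D\Delta w=sw\ \text{ in }\Omega,\qquad \partial_nw+\partial_uw=0\ \text{ and }\ w(\cdot,0)=g\ \text{ on }\partial\Omega. \tag{2.2}
$$

Itô's formula shows that $w(x,u)=\mathbb E_x[e^{-s\sigma_u}g(\bar X_{\sigma_u})]$. Averaging over a random threshold $u$ recovers the solution of [1]. By Sobolev embedding, all derivatives of $w$ are bounded on $\bar\Omega\times[0,\infty)$. In particular,

$$
|s\,\partial_x^\alpha w|+|\partial_x^\alpha\partial_uw|+|\partial_x^\alpha\partial_u^2w|\le C_s,\qquad|\alpha|\le3. \tag{2.3}
$$

We use this bound in two regimes.

- **(L)** $\operatorname{Re}s=\gamma\in(0,1]$ is fixed, and $C_s=C|s|^m$ for some $m$.
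- **(M)** $\Omega$ is bounded, $g=1$, $s=\gamma\in(0,1]$, and $C_s=Cs$ with $C$ independent of $s$.

To justify (M), note that in a bounded domain (2.1) extends holomorphically to $p=0$ and $\Lambda(0)1=0$. Thus $\Lambda(s/\bar D)1=O(s)$ in every $H^k$, and each $u$-derivative of $w$ contains this factor. Below, $C_s$ denotes any bound of the stated form.

## 3. Backward equation with switching

Let $N_t$ be a Markov chain on $N\ge2$ states with irreducible generator $Q/\epsilon$ and stationary distribution $\rho$. Let $D=\operatorname{diag}(D_j)$ with $D_j>0$. The position and the state-resolved local times satisfy

$$
dX_t=\sqrt{2D_{N_t}}\,dW_t-\mathbf n(X_t)\,d\ell_t,\qquad \ell_{j,t}=\int_0^t1_{\{N_{t'}=j\}}\,d\ell_{t'},
$$

where the Brownian motion $W$ is independent of the chain. The threshold vector $\widehat{\boldsymbol\ell}\in[0,\infty]^N$ is independent of both and has an arbitrary distribution. The FPT is

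$$
T=\inf\{t:\ \ell_{j,t}>\widehat\ell_j\text{ for some }j\}.
$$

A zero threshold describes a totally absorbing state and an infinite threshold a reflecting one. We seek

$$
\widetilde J_j(x,s)=\mathbb E_{x,j}\big[e^{-sT}g(X_T)\big],
$$

with no contribution from $T=\infty$. For $g=1$ this is the Laplace transformed FPT density. It also determines the mean FPT (MFPT) under the resetting protocol of [4]. General $g$ resolves the point of absorption.

Condition on $\widehat{\boldsymbol\ell}=r$, and let $\mathcal I=\{j:r_j<\infty\}$ be the set of reactive states. We may assume $\mathcal I\neq\emptyset$, since otherwise $T=\infty$. We regard $r$ as a point of $[0,\infty)^{\mathcal I}$, and write $\partial_j=\partial/\partial r_j$ for $j\in\mathcal I$ and $\partial_j=0$ otherwise. The remaining thresholds are $R_{j,t}=r_j-\ell_{j,t}$. If $T<\infty$, then $X_T\in\partial\Omega$ and $R_{N_T,T}=0$, because $N_t$ is constant just after $T$.

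For a vector function $U(x,r)$, define

$$
\mathcal AU=(D\Delta+Q/\epsilon-s)U,\qquad(\mathcal NU)_j=\partial_nU_j+\partial_jU_j .
$$

Suppose that $U$ is $C^2$ in $x$ and $C^1$ in $r$, with these derivatives and $U$ itself bounded for bounded $r$. For $\operatorname{Re}s>0$, Itô's formula gives

$$
U_j(x,r)=\mathbb E\big[e^{-sT}U_{N_T}\big]-\mathbb E\int_0^Te^{-st}(\mathcal AU)_{N_t}\,dt+\mathbb E\int_0^Te^{-st}(\mathcal NU)_{N_t}\,d\ell_t, \tag{3.1}
$$

where the functions on the right are evaluated along $(X_t,R_t)$.

Fix a smooth function $y$ on $\bar\Omega$, bounded together with its derivatives, that equals $\operatorname{dist}(x,\partial\Omega)$ in a collar $\{y<a_0\}$ and is at least $a_0$ elsewhere. Apply (3.1) to $U=y\mathbf 1$, first stopped at a finite time. Since $\partial_ny=-1$, we obtain for $0<\gamma\le1$

$$
\mathbb E\int_0^Te^{-\gamma t}d\ell_t\le C(1+\tau),\qquad \tau=\tau(\gamma):=\mathbb E\int_0^Te^{-\gamma t}dt\le\frac1\gamma . \tag{3.2}
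$$

The same argument applies with $T$ replaced by $\infty$. This justifies the last integral in (3.1).

It follows that $U_j(x,r)$ equals the conditional value of $\widetilde J_j$ whenever

$$
\mathcal AU=0\text{ in }\Omega,\qquad\mathcal NU=0\text{ on }\partial\Omega,\qquad U_j=g\text{ on }\partial\Omega\text{ when }r_j=0. \tag{3.3}
$$

## 4. Exact solution in a general domain

In this section $\epsilon>0$ and $\operatorname{Re}s>0$ are fixed, and constants may depend on them.

(i) Set $P=D^{-1}(s-Q/\epsilon)$, so that $\mathcal A=D(\Delta-P)$. In the inner product with weights $\rho_jD_j$,

$$
\operatorname{Re}\langle Pa,a\rangle\ge\operatorname{Re}s\sum_j\rho_j|a_j|^2.
$$

The spectrum of $P$ therefore lies in the open right half-plane, and we can define

$$
\mathcal E(P)=\frac1{2\pi i}\oint(p-P)^{-1}\otimes\mathcal E(p)\,dp,\qquad\mathcal M=\partial_n\mathcal E(P)=\Lambda(P).
$$

The function $U=\mathcal E(P)v$ solves $\mathcal AU=0$ with boundary value $v$. By Sect. 2, $\mathcal M$ is $I\otimes\Lambda(1)$ plus an operator that is bounded on every $H^k$. In particular, its off-diagonal blocks are bounded. Green's identity and the trace inequality give $\operatorname{Re}\langle\mathcal Mv,v\rangle\ge c\|v\|^2_{L^2}$.

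(ii) Let $\mathcal O$ be the set of reflecting states. The block $\mathcal M_{\mathcal{OO}}$ is a coercive bounded perturbation of $I\otimes\Lambda(1)$. It is therefore invertible, and its inverse maps $H^k$ into $H^{k+1}$. Set

$$
v_{\mathcal O}=-\mathcal M_{\mathcal{OO}}^{-1}\mathcal M_{\mathcal{OI}}v_{\mathcal I},\qquad S=\mathcal M_{\mathcal{II}}-\mathcal M_{\mathcal{IO}}\mathcal M_{\mathcal{OO}}^{-1}\mathcal M_{\mathcal{OI}}. \tag{4.1}
$$

Again $S$ is a coercive bounded perturbation of $I\otimes\Lambda(1)$. The boundary conditions in (3.3) reduce to

$$
\partial_jv_j+(Sv_{\mathcal I})_j=0,\qquad v_j|_{r_j=0}=g,\qquad j\in\mathcal I. \tag{4.2}
$$

(iii) Integrating the $j$th equation along $r_j$ and iterating leads to $v_j=\sum_{n\ge0}v_j^{(n)}$, with

$$
v_j^{(0)}=e^{-r_jS_{jj}}g,\qquad v_j^{(n+1)}(r)=-\sum_{i\in\mathcal I\setminus\{j\}}\int_0^{r_j}e^{-uS_{jj}}S_{ji}\,v_i^{(n)}(r-u\mathbf e_j)\,du. \tag{4.3}
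$$

Let $|r|=\sum_{j\in\mathcal I} r_j$ range over a bounded interval. The semigroups and the off-diagonal blocks are then bounded on $H^k$, and $|r-u\mathbf e_j|=|r|-u$. Induction gives

$$
\|v^{(n)}\|_{H^k}\le C^{n+1}\frac{|r|^n}{n!},\qquad\|\partial_iv^{(n)}\|_{H^k}\le C^{n+1}\Big(\frac{|r|^n}{n!}+\frac{n|r|^{n-1}}{(n-1)!}\Big), \tag{4.4}
$$

where the last term is absent for $n=0$. The sum is thus $C^1$ in $r$ with values in every $H^k$, and it solves (4.2). Hence $\mathcal E(P)v$ satisfies (3.3), which proves the following.

**Theorem 1.** *For every switching rate and every threshold distribution,*

$$
\widetilde J(x,s)=\mathbb E\big[\mathcal E(P)\,v(\widehat{\boldsymbol\ell})\big](x),
$$

*where $v$ is given by (4.1) and (4.3), and $v=0$ if all thresholds are infinite.*

### 4.1 One reactive state

If only state $k$ is reactive, then $v_k=e^{-r_kS}g$ and $\mathcal Mv=\mathbf e_kSv_k$. Writing $\widetilde\psi(S)=\mathbb E[e^{-\widehat\ell_kS};\widehat\ell_k<\infty]$, we obtain

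$$
\widetilde J=\mathcal E(P)\mathcal M^{-1}\mathbf e_k\,S\,\widetilde\psi(S)g,\qquad S^{-1}=(\mathcal M^{-1})_{kk}. \tag{4.5}
$$

Consider the two-state model of [4], with scalar $D$, total switching rate $\Gamma$, reactive state $1$ and a stationary initial state. The eigenvalues of $P$ are $p=s/D$ and $p'=(s+\Gamma)/D$, so

$$
\rho\cdot\widetilde J=\rho_1\,\mathcal E(p)\Lambda(p)^{-1}S\,\widetilde\psi(S)g,\qquad S=\big[\rho_1\Lambda(p)^{-1}+\rho_0\Lambda(p')^{-1}\big]^{-1}. \tag{4.6}
$$

For real $s$, the operator $S$ is self-adjoint with compact resolvent. A single eigenfunction expansion therefore solves this model for all threshold distributions and in any geometry. The weighted harmonic mean in (4.6) is the operator version of the one that appears for constant reactivity [2,3].

## 5. The effective threshold

From now on, let

$$
\delta=\sqrt\epsilon,\qquad\bar D=\sum_j\rho_jD_j,\qquad\omega_j=\rho_jD_j/\bar D.
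$$

The generator $D^{-1}Q$ has stationary distribution $\omega$. Introduce the square root

$$
B=(-D^{-1}Q)^{1/2}=\frac1{2\sqrt\pi}\int_0^\infty\big(I-e^{tD^{-1}Q}\big)\,t^{-3/2}dt. \tag{5.1}
$$

The integral shows that $B\mathbf 1=0$, $\omega B=0$ and $B_{ij}<0$ for all $i\ne j$. Hence $-B$ is an irreducible generator. Let $\Pi=\mathbf 1\omega$ and $f^\perp=(I-\Pi)f$. We write $B^\#$ for the inverse of $B$ on $\ker\Pi$, extended by zero on constants.

Let $Y_u$ be an independent chain with generator $-B/\delta$ and occupation times $A_j(u)=\int_0^u1_{\{Y_{u'}=j\}}du'$. Define

$$
\theta(r)=\inf\{u:A_j(u)>r_j\text{ for some }j\},\qquad\widehat\ell_{\rm eff}=\theta(\widehat{\boldsymbol\ell})\ \text{ with }Y_0\sim\omega. \tag{5.2}
$$

The *effective model* is the non-switching model of Sect. 2 with diffusivity $\bar D$ and threshold $\widehat\ell_{\rm eff}$. We denote its FPT by $T_*$ and its transform by $\widetilde J_*=\mathbb E\,w(x,\widehat\ell_{\rm eff})$.

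We distinguish three cases, each with an error scale $\eta$.

- **(A)** For arbitrary thresholds, $\eta=\epsilon^{3/4}$.
- **(B)** If at most one threshold is finite, $\eta=\epsilon$.
- **(C)** Suppose that each $\widehat\ell_k$, conditioned on the others, has a density $\psi_k$ of locally bounded variation on $(0,\infty)$. Atoms at $0$ and $\infty$ are allowed. Then $\eta=(1+\chi)\epsilon$, where
$$\chi=\sum_k\mathbb E\int_0^\infty\ell\,|d\psi_k(\ell)|.$$

The quantity $\chi$ does not depend on the scales of the thresholds. A nonincreasing density contributes at most $1$. A gamma density of shape $a$ contributes at most $\sqrt{1+a}$, by the Cauchy–Schwarz inequality. In particular, $\chi\le N$ for switching Robin conditions with any reactivities, including Dirichlet and Neumann states.

**Theorem 2.** *Fix a compact set $\Omega_0\subset\Omega$, a number $\gamma\in(0,1]$ and an integer $n\ge0$. There are constants $C,\epsilon_0>0$, independent of the threshold distribution, such that the following hold for $\epsilon\le\epsilon_0$, $x\in\Omega_0$ and every initial state $j$.*

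*(a) The transforms $\widetilde J_j$ and $\widetilde J_*$ have smooth densities $J_j$ and $J_*$, and*

$$
|\partial_t^nJ_j(x,t)-\partial_t^nJ_*(x,t)|\le C\eta\,e^{\gamma t},\qquad t\ge0.
$$

*(b) If $\Omega$ is bounded and $\mathbb E_{x,j}T<\infty$, then*

$$
|\mathbb E_{x,j}T-\mathbb E_xT_*|\le C\eta\,(1+\mathbb E_{x,j}T).
$$

Since the constants are uniform, the thresholds may also depend on $\epsilon$.

### 5.1 Properties of the auxiliary chain

For a smooth function $\phi$ on $[0,\infty)$, bounded together with its derivatives, set

$$
(\mathcal K\phi)_j(r)=\mathbb E_j\phi(\theta(r)),\qquad\phi_u=\phi(u+\cdot).
$$

Norms of $\phi$ are supremum norms.

**Lemma.** *The function $\mathcal K\phi$ is $C^1$ on $[0,\infty)^{\mathcal I}$. It satisfies $(\mathcal K\phi)_j=\phi(0)$ when $r_j=0$, and*

$$
\partial_j(\mathcal K\phi)_j+\delta^{-1}(B\mathcal K\phi)_j=(\mathcal K\phi')_j. \tag{5.3}
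$$

*With $C$ depending only on $B$,*

$$
|\partial_k\mathcal K\phi|\le C\|\phi'\|,\qquad|(\mathcal K\phi)^\perp|\le C\delta\|\phi'\|, \tag{5.4}
$$

$$
|\partial_k(\mathcal K\phi)^\perp|\le C\|\phi'\|\,\delta^{1/2}\sum_{i\in\mathcal I}(\delta+r_i)^{-1/2}. \tag{5.5}
$$

*If $\mathcal I=\{k\}$, then also*

$$
|\partial_k(\mathcal K\phi)^\perp|\le C\delta\|\phi''\|. \tag{5.6}
$$

*Proof.* (i) *Regularity.* Let $j\in\mathcal I$ and $q=B_{jj}/\delta$. After leaving $j$, the chain is next in $\mathcal I$ after a delay $H\ge0$, in some state $i$. The pair $(H,i)$ is independent of the holding time, so

$$
(\mathcal K\phi)_j(r)=e^{-qr_j}\phi(r_j)+\int_0^{r_j}qe^{-qu}\,\mathbb E\big[(\mathcal K\phi_{u+H})_i(r-u\mathbf e_j)\big]du.
$$

Shifts do not increase $\|\phi\|$ or $\|\phi'\|$. Iteration therefore gives a series with the factorial bounds (4.4), which proves $C^1$ regularity and the boundary value. For $j\notin\mathcal I$, condition on the first entrance into $\mathcal I$.

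For $u<\min_ir_i$, the Markov property gives

$$
(\mathcal K\phi)_j(r)=\mathbb E_j\big[(\mathcal K\phi_u)_{Y_u}(r-A(u))\big]. \tag{5.7}
$$

Differentiating at $u=0$ yields (5.3), which extends to the closed orthant by continuity.

(ii) *First derivatives.* We have $\theta(r)=\min_{k\in\mathcal I}\theta_k(r_k)$, where $\theta_k$ is the right-continuous inverse of $A_k$. The cycle formula for the stationary distribution gives $\mathbb E[\theta_k(a+h)-\theta_k(a)]=h/\omega_k$. Hence $|\partial_k\mathcal K\phi|\le\|\phi'\|/\omega_k$. Equation (5.3) then implies $|B\mathcal K\phi|\le C\delta\|\phi'\|$, and applying $B^\#$ completes (5.4).

(iii) *Loss of memory.* We claim that, for every bounded function $F=F(Y_u,A(u))$,

$$
|\mathbb E_jF-\mathbb E_\omega F|\le C\|F\|\min\{1,(\delta/u)^{1/2}\}. \tag{5.8}
$$

Put $c_0=\min_{i\ne j}(-B_{ij}/\omega_j)>0$. Then $-B-c_0(\Pi-I)$ is a generator. We can therefore realize $Y$ as a chain that is additionally resampled from $\omega$ at the points of a Poisson process of rate $c_0/\delta$.

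Condition on there being $n\ge1$ such points in $(0,u)$. Under $\mathbb P_\omega$, the resulting $n+1$ pieces of the path, including their lengths, are exchangeable. Their initial states $i_1,\dots,i_{n+1}$ are independent with distribution $\omega$. The occupation vector $A(u)$ is a sum over pieces, and $Y_u$ depends only on the last piece. Thus $F$ is symmetric in the first $n$ pieces, and

$$
\mathbb E_j[F\mid n]-\mathbb E_\omega[F\mid n]=\mathbb E_\omega\Big[F\Big(\frac1{n\omega_j}\sum_{m=1}^n1_{\{i_m=j\}}-1\Big)\Bigm|n\Big].
$$

By Cauchy–Schwarz, the right side has modulus at most $\|F\|(n\omega_j)^{-1/2}$. Including $n=0$, the difference is at most $C\|F\|(n+1)^{-1/2}$. Since $\mathbb E(n+1)^{-1}\le\delta/(c_0u)$, we obtain (5.8).

Now differentiate (5.7) in $r_k$ at fixed $u$, and then choose $u=\frac12\min_ir_i$. The integrand is bounded by $C\|\phi'\|$ by (5.4), so (5.8) gives (5.5).

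(iv) *One reactive state.* Let $H$ be the hitting time of $k$, so that $\mathbb E_jH\le C\delta$. Then

$$
(\mathcal K\phi)_j-(\mathcal K\phi)_k=\big(\mathcal K[\mathbb E_j\phi_H-\phi]\big)_k.
$$

The function in square brackets has derivative bounded by $C\delta\|\phi''\|$. Applying (5.4) gives (5.6). ∎

### 5.2 Explicit forms

For independent exponential thresholds with finite rates $z_j$, the Feynman–Kac formula gives

$$
\mathbb P[\widehat\ell_{\rm eff}>u]=\omega\exp\big[-u(B/\delta+\operatorname{diag}z_j)\big]\mathbf 1 .
$$

For one reactive state $k$, take $\phi=e^{-\lambda u}$ in (5.3) and eliminate the reflecting states as in Sect. 4.1. This yields

$$
\mathbb E\,e^{-\lambda\widehat\ell_{\rm eff}}=\frac{\omega_k\Phi}{\lambda}\,\widetilde\psi(\Phi),\qquad\frac1\Phi=\big[(\lambda+B/\delta)^{-1}\big]_{kk}. \tag{5.9}
$$

For fixed thresholds, the ergodic theorem gives $\widehat\ell_{\rm eff}\to\min_j\widehat\ell_j/\omega_j$ in distribution as $\epsilon\to0$. We call this limit the *averaged threshold*. For equal diffusivities it reproduces the fast switching formula of [4] and the averaged reactivity of [8].

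## 6. Boundary layer analysis

We now prove Theorem 2. Throughout, $\delta$ is small, and no constant depends on $\delta$ or $r$. Note that $\mathcal A=D(\Delta-B^2/\delta^2)-s$. Introduce the profiles

$$
F_0(z)=e^{-zB}(I-\Pi),\qquad F_1(z)=\tfrac12(z+B^\#)F_0(z).
$$

They satisfy

$$
F_0'=-BF_0,\qquad F_1''-B^2F_1=-BF_0,\qquad F_1'(0)=0. \tag{6.1}
$$

Choose $c>0$ such that both profiles and their first two derivatives are $O(e^{-2cz})$.

**(i) Occupation estimates.** With $\tau$ as in (3.2), we claim that, uniformly in $\gamma\in(0,1]$,

$$
\mathbb E\int_0^Te^{-\gamma t}e^{-cy(X_t)/\delta}dt\le C\delta(1+\tau), \tag{6.2}
$$

$$
\mathbb E\int_0^Te^{-\gamma t}(\delta+R_{k,t})^{-1/2}d\ell_t\le C(1+\tau),\qquad k\in\mathcal I. \tag{6.3}
$$

For (6.2), apply (3.1) with $s=\gamma$ and $U=\delta^2e^{-cy/\delta}\mathbf 1$. Since $|\nabla y|=1$ in the collar, we have $\mathcal AU\ge c'e^{-cy/\delta}-C\delta$ throughout $\Omega$ for some $c'>0$. Also $\mathcal NU=c\delta$ and $0\le U\le\delta^2$. The bound now follows from (3.2).

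For (6.3), put $b(a)=(\delta+a)^{-1/2}$ and $f_j=1-1_{\{j=k\}}/\omega_k$, so that $\Pi f=0$. Take

$$
U=\delta\,b(r_k)\,F_0(y/\delta)B^\#f.
$$

Then $|U|\le C\delta^{1/2}$. The leading terms of $\mathcal AU$ cancel in the collar, so $|\mathcal AU|\le C\delta^{-1/2}e^{-cy/\delta}$. On the boundary $\partial_nU=bf$. Since $\delta|b'|\le b/2$,

$$
(\mathcal NU)_j\ge b-Cb\,1_{\{j=k\}}.
$$

By (3.1) and (6.2), the left side of (6.3) is at most

$$
C\delta^{1/2}(1+\tau)+C\,\mathbb E\int_0^Te^{-\gamma t}b(R_{k,t})\,d\ell_{k,t}.
$$

In the last integral $d\ell_{k,t}=-dR_{k,t}$. The part with $R_{k,t}\le1$ is therefore at most $\int_0^1a^{-1/2}da=2$, and the rest is bounded by (3.2). This proves (6.3).

**(ii) Approximate solution.** Let $s$ be in regime (L) or (M), and define

$$
V(x,r)=\mathcal K[w(x,\cdot)](r),\qquad\bar V=\omega\cdot V,\qquad G=(\Delta y+2\nabla y\cdot\nabla)V^\perp .
$$

Spatial derivatives commute with $\mathcal K$. Hence $\bar D\Delta V=sV$. By (2.3) and (5.4), $V^\perp$ and $G$ are $O(C_s\delta)$, together with their first two spatial derivatives.

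The vector with components $1/\bar D-1/D_j$ has zero $\omega$-mean, so there is a vector $h$ with

$$
(B^2h)_j=1/\bar D-1/D_j.
$$

We set

$$
U=\bar V\mathbf 1+F_0(y/\delta)V^\perp+Z,\qquad Z=-\delta F_1(y/\delta)G+\delta^2s\bar Vh. \tag{6.4}
$$

Thus $|Z|\le C_s\delta^2$. The two terms in $Z$ compensate for the variation along the boundary and its curvature, and for the unequal diffusivities.

**(iii) Residuals.** Direct calculation gives

$$
\mathcal A\big(\bar V\mathbf 1+\delta^2s\bar Vh\big)=\delta^2s^2\bar V(D/\bar D-I)h=O(C_s\delta^2). \tag{6.5}
$$

In the collar, (6.1) implies

$$
\begin{aligned}
D^{-1}\mathcal A\,(F_0V^\perp)&=-\delta^{-1}BF_0G+O(C_s\delta e^{-cy/\delta}),\\
D^{-1}\mathcal A\,(-\delta F_1G)&=+\delta^{-1}BF_0G+O(C_s\delta e^{-cy/\delta}).
\end{aligned}
$$

Outside the collar, each left side is $O(C_s\delta e^{-cy/\delta})$ by exponential decay. Therefore

$$
|\mathcal AU|\le C_s\big(\delta^2+\delta e^{-cy/\delta}\big). \tag{6.6}
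$$

On $\partial\Omega$ we have $U=V+Z$, so $U_j=g+O(C_s\delta^2)$ when $r_j=0$. Moreover, by (2.2),

$$
\partial_n(U-Z)=\partial_nV+\delta^{-1}BV=-\mathcal K[\partial_uw]+\delta^{-1}BV.
$$

Equation (5.3) now shows that $\mathcal N(U-Z)=0$ exactly. Since $F_1'(0)=0$, we also have $\partial_nZ=O(C_s\delta^2)$. Hence

$$
(\mathcal NU)_j=\partial_jZ_j+O(C_s\delta^2). \tag{6.7}
$$

Substitute (6.6) and (6.7) into (3.1), and use (3.2) and (6.2). For $x$ in a compact subset of $\Omega$, the term $F_0V^\perp$ is exponentially small. Conditionally on $\widehat{\boldsymbol\ell}=r$, we find

$$
\mathbb E_{x,j}\big[e^{-sT}g(X_T)\big]=\bar V(x,r)-\mathcal R(r)+O\big(C_s\delta^2(1+\tau)\big), \tag{6.8}
$$

where

$$
\mathcal R(r)=\sum_{k\in\mathcal I}\mathbb E\int_0^Te^{-st}\,\partial_kZ_k(X_t,R_t)\,d\ell_{k,t}.
$$

**(iv) The remainder.** In case (A), (5.4) and (5.5) give

$$
|\partial_kZ|\le C_s\delta^2+C_s\delta^{3/2}\sum_{i\in\mathcal I}(\delta+r_i)^{-1/2}.
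$$

Hence $|\mathcal R|\le C_s\delta^{3/2}(1+\tau)$ by (3.2) and (6.3).

In case (B), (5.6) gives $|\partial_kZ|\le C_s\delta^2$, so $|\mathcal R|\le C_s\delta^2(1+\tau)$.

In case (C), we average before estimating. The event $t\le T$ is the event that $\ell_{i,t}\le r_i$ for all $i$, and the unstopped process does not depend on $r$. In the $k$th term, fix the path and the other thresholds, and put $a=\ell_{k,t}$. Then $a>0$ for $d\ell_{k,t}$-almost every $t$, so the atoms at $0$ and $\infty$ do not contribute. Integration by parts gives

$$
\Big|\int_a^\infty\psi_k(r_k)\,\partial_kZ_k(X_t,r-\boldsymbol\ell_t)\,dr_k\Big|\le2\sup|Z|\int_{(a,\infty)}|d\psi_k|.
$$

Integrating over $d\ell_{k,t}=da$ bounds this contribution by $2\sup|Z|\int\ell\,|d\psi_k|$. Thus $|\mathbb E\mathcal R(\widehat{\boldsymbol\ell})|\le C_s\delta^2\chi$.

The average of $\bar V$ over the thresholds is $\widetilde J_*$. In all three cases, therefore,

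$$
|\widetilde J_j(x,s)-\widetilde J_*(x,s)|\le C_s\,\eta\,(1+\tau), \tag{6.9}
$$

where $\tau$ is now also averaged over the thresholds.

**(v) The MFPT.** In regime (M), $\tau(s)=(1-\widetilde J_j)/s$ and $C_s=Cs$. Let $\tau_*$ be the corresponding quantity for the effective model. Equation (6.9) becomes $|\tau(s)-\tau_*(s)|\le C\eta(1+\tau(s))$. Monotone convergence as $s\downarrow0$ proves part (b).

**(vi) Inversion in time.** In regime (L), (6.9) is a bound of the form $C\eta|s|^m$, and we may take $m\ge2$. It remains to replace this growth by rapid decay, uniformly in $\epsilon$.

In the inner product with weights $\rho_j$, irreducibility gives

$$
\operatorname{Re}\langle-Qa,a\rangle\ge c_1|a-(\rho\cdot a)\mathbf 1|^2,\qquad|\langle Qa,a\rangle|\le C|a-(\rho\cdot a)\mathbf 1|^2.
$$

The numerical range of $D|\xi|^2-Q/\epsilon$ thus lies in a fixed sector of half-angle less than $\pi/2$, and its real part is at least $|\xi|^2\min_j D_j$. For $\operatorname{Re}s>0$, it follows that

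$$
\big\|(D|\xi|^2+s-Q/\epsilon)^{-1}\big\|\le\frac C{|\xi|^2+|s|}.
$$

Define $\|f\|_k=\|(|\xi|^2+|s|)^{k/2}\widehat f\|_{L^2}$, where $\widehat f$ is the spatial Fourier transform. Let $\zeta,\zeta'\in C_c^\infty(\Omega)$, with $\zeta'=1$ near the support of $\zeta$. The commutator $[\mathcal A,\zeta]$ is a first-order operator independent of $\epsilon$ and $s$. Consequently,

$$
\|\zeta f\|_{k+1}\le C\big(\|\zeta'f\|_k+\|\zeta'\mathcal Af\|_k\big). \tag{6.10}
$$

The scalar version applies to $\widetilde J_*$, which is bounded by $\sup|g|$ and solves $(\bar D\Delta-s)\widetilde J_*=0$. Iterating with nested cutoffs gives $\|\zeta\widetilde J_*\|_k\le C_k$ for all $k$.

Next set $\Xi=\widetilde J-\widetilde J_*\mathbf 1-\delta^2s\widetilde J_*h$. Theorem 1 gives $\mathcal A\widetilde J=0$. As in (6.5),

$$
\mathcal A\Xi=-\delta^2s^2\widetilde J_*(D/\bar D-I)h.
$$

Starting from (6.9) on a larger compact set and iterating (6.10), we obtain $\|\zeta\Xi\|_k\le C_k\eta|s|^m$. The exponent $m$ does not depend on $k$. For $k>d/2$, Cauchy–Schwarz gives $\sup|f|\le C|s|^{d/4-k/2}\|f\|_k$. Hence, for every $l$,

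$$
|\widetilde J_*|\le C_l|s|^{-l},\qquad|\widetilde J_j-\widetilde J_*|\le C_l\,\eta\,|s|^{-l}
$$

for $x\in\Omega_0$ and $\operatorname{Re}s=\gamma$. The Bromwich integral along this line converges absolutely and can be differentiated in $t$ any number of times. This proves part (a). ∎

## 7. Optimality on the half-line and the sphere

Take two states with $D_0=D_1=1$, both transition rates equal to $1/(2\epsilon)$, and a stationary initial state. Then $B=I-\Pi$, and $Y$ flips at rate $1/(2\delta)$. Let $g=1$ and start the particle at unit distance from the boundary.

We compare the half-line with the exterior of the unit ball in $\mathbb R^3$. On constant functions, $\Lambda(p)$ acts as $\sqrt p$ in the first geometry and as $1+\sqrt p$ in the second. Thus $\mathcal M$ acts as the matrix

$$
\lambda I+2q(I-\Pi),\qquad\lambda=\Lambda(s)1,\qquad q=\tfrac12\big(\sqrt{s+1/\epsilon}-\sqrt s\big).
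$$

By (5.3) with $\phi=e^{-\lambda u}$, the conditions (3.3) are solved by $v_j=\mathbb E_je^{-\lambda\theta}$ for an auxiliary chain that flips at rate $q$. Denote the average of $v_j$ over the initial state and the thresholds by $\Theta(q)$. We have the exact formula

$$
\rho\cdot\widetilde J=[\mathcal E(s)1](x)\,\Theta(q). \tag{7.1}
$$

A non-switching model with any threshold $\xi$ gives $[\mathcal E(s)1](x)\,\mathbb Ee^{-\lambda\xi}$.

Choose $s=4$ on the half-line and $s=1$ outside the sphere. Then $\lambda=2$ in both cases, whereas

$$
q_{\rm line}=\frac1{2\delta}-1+O(\delta),\qquad q_{\rm sphere}=\frac1{2\delta}-\frac12+O(\delta). \tag{7.2}
$$

The single number $\mathbb Ee^{-2\xi}$ must therefore approximate both $\Theta(q_{\rm line})$ and $\Theta(q_{\rm sphere})$.

### 7.1 Competing deterministic thresholds

Let $\widehat\ell_0=\widehat\ell_1=1$, so that $1\le\theta\le2$. For $0\le a<1$, consider the event that a given state $k$ exhausts its threshold while the other state has been occupied for at most $a$.

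Let $n$ count the departures from $k$ during its first unit of occupation, and let $n'$ count the departures from the other state during its first $a$ units. These are independent Poisson variables with means $q$ and $qa$. The event is $\{n'\ge n\}$ if the chain starts in $k$, and $\{n'>n\}$ otherwise. Summing over $k$ and averaging over the initial state gives

$$
\mathbb P[\theta\le1+a]=\mathbb P[n'\ge n]+\mathbb P[n'>n].
$$

Write $p_i=\mathbb P[n'-n=i]$, and note that $p_1=ap_{-1}$. The $q$-derivative of the right side is

$$
(ap_{-1}-p_0)+(ap_0-p_1)=-(1-a)\,e^{-q(1+a)}I_0(2q\sqrt a),
$$

where $I_0$ is the modified Bessel function. Since

$$
\Theta=e^{-4}+2\int_0^1e^{-2(1+a)}\,\mathbb P[\theta\le1+a]\,da,
$$

Laplace's method at $a=1$ yields

$$
\Theta'(q)=-2\int_0^1(1-a)e^{-(q+2)(1+a)}I_0(2q\sqrt a)\,da\sim-\frac{2e^{-4}}{\sqrt\pi}\,q^{-3/2}. \tag{7.3}
$$

By (7.2), the two values of $\Theta$ differ by an amount of exact order $\epsilon^{3/4}$. The averaged threshold equals $2$ and gives $\Theta(\infty)=e^{-4}$. Integrating (7.3) shows that its error is of exact order $q^{-1/2}$, that is, $\epsilon^{1/4}$.

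### 7.2 A gated Robin boundary

Let $\widehat\ell_0=\infty$ and let $\widehat\ell_1$ be exponential with unit rate. This example belongs to both (B) and (C). Equation (5.9), with $B/\delta$ replaced by $2q(I-\Pi)$, gives

$$
\Theta(q)=\frac{1+q}{6+5q},\qquad\Theta'(q)=\frac1{(6+5q)^2}.
$$

The two values of $\Theta$ now differ by an amount of exact order $\epsilon$. The averaged threshold gives $1/5$, with an error of exact order $\epsilon^{1/2}$.

For $s\ge1$, the difference of two Laplace transforms is at most twice the supremum of $e^{-t/2}$ times the absolute difference of the densities. We have thus proved the following.

**Theorem 3.** *Let $\xi_\epsilon$ be any family of random thresholds, used in the non-switching model in both geometries, and let $J^{\xi}$ be the resulting FPT density. There is $c>0$ such that, for all small $\epsilon$, in at least one of the two geometries*

$$
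\sup_{t\ge0}e^{-t/2}\,|\rho\cdot J(x,t)-J^\xi(x,t)|\ge
\begin{cases}c\,\epsilon^{3/4}&\text{for the thresholds of Sect. 7.1},\\ c\,\epsilon&\text{for the thresholds of Sect. 7.2}.\end{cases}
$$

*Hence no geometry-independent effective threshold improves the exponents in Theorem 2(a).*

## 8. Discussion

We have extended the switching encounter-based model of [4] to any number of states, unequal diffusivities and correlated thresholds. Its absorption statistics can be computed at any switching rate without inverting a local-time transform. At high switching rates, the whole internal dynamics can be replaced by one threshold distribution, which is computed once from $Q$, $D$, $\epsilon$ and the original thresholds.

The improvement over averaging has a simple interpretation. Measured in local time, the state seen by the surface changes at a rate of order $\epsilon^{-1/2}$ rather than $\epsilon^{-1}$. The averaged condition discards the resulting fluctuations, while the chain (5.1) retains them. In particular, a switching Robin surface behaves to order $\epsilon$ like a single surface whose threshold is generally not exponential.

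The results have several limitations. They concern statistics averaged over the switching, and so complement the quenched estimates of [9]. The constants depend on $Q$, which excludes the regime of a vanishing open fraction studied in [7]. The density bound grows like $e^{\gamma t}$, although $\gamma$ may be arbitrarily small and the MFPT is controlled separately. Theorem 3 does not rule out more accurate approximations that use the curvature of a particular surface. Finally, the proof uses a smooth boundary on which the absorption rule is spatially uniform. Corners and reactive patches would require additional boundary layers.
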